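\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\A{\mathbb A}
\let\eps=\varepsilon
\def\id{\operatorname{id}}
\def\rk{\operatorname{rk}}
\def\tr{\operatorname{tr}}
\def\ch{\operatorname{ch}}
\def\gap{\operatorname{gap}}
\def\Rad{\operatorname{Rad}}
\def\dist{\operatorname{dist}}
\def\End{\operatorname{End}}
\def\norm#1{\left\|#1\right\|}
\def\abs#1{\left|#1\right|}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{Example}[equation]{Example}

\begin{document}

\title{A Converse to the Vafa-Witten Estimate}
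\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the optimal Vafa-Witten bound for every closed oriented
Riemannian manifold~$M^n$. Consider all closed spin manifolds that map to~$M$
with nonzero $\hat A$-degree and with differential of trace norm at most one.
The supremum of their smallest absolute Dirac eigenvalues is exactly~$1/(2R)$,
where~$R$ is the stable hyperspherical radius of~$M$. For $1$-Lipschitz maps,
the supremum lies between~$1/(2R)$ and~$n/(2R)$, and both constants are optimal.
\end{abstract}

\maketitle

Vafa and Witten showed in~\cite{VW} that index theory forces the Dirac
operator of a large manifold to have a small eigenvalue.
Baum~\cite{Baum} made this explicit for maps of high degree to
even-dimensional spheres. Herzlich~\cite{Herz} found that the method is optimal
for metrics on~$S^n$ that dominate the round one, and asked for further optimal
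bounds. Following work of Davaux and Min-Oo~\cite{DM} on complex projective
spaces, Goette~\cite{Goette} obtained such bounds for compact spin symmetric
spaces~$G/H$ with~$\rk G-\rk H\le1$. He also extended Baum's estimate to maps
of nonzero $\hat A$-degree, and raised the question of optimal bounds for
such maps to other targets.
B\"ar~\cite{Baer} proved that~$\lambda_1(D^2)\le n^2/(4\Rad^2)$
on every closed spin $n$-manifold, where~$\Rad$ is the hyperspherical radius.
His proof depends on the map to the sphere only through its degree and the
trace norm of its differential.

Whenever one of these bounds is known to be optimal, this is because of an
explicit extremal example. A general target offers no such example, and it is
not clear that maps to spheres are the only obstruction to a spectral gap.
In this paper we show that after stabilisation they are, and we find the
optimal bound for every target.

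Let~$M$ be a closed connected oriented Riemannian manifold of
dimension~$n\ge1$. We call a smooth map~$f\colon N\to M$ {\em admissible\/}
if~$N$ is a closed Riemannian spin manifold of any dimension and
$$\deg_{\hat A}f=\<\hat A(TN)\smile f^*\omega,[N]\>\ne0\;,$$
where~$\omega$ generates~$H^n(M;\Z)$. Let~$D_N$ be the untwisted Dirac operator
of~$N$. A {\em stable sphere map\/} is a smooth
map~$G\colon M\times T\to S^{n+\dim T}$ of nonzero degree, where~$T$ is any closed
connected spin manifold. We write~$d_MG$ for its differential along~$M$,
and~$\norm{\,\cdot\,}$, $\abs{\,\cdot\,}$, $\abs{\,\cdot\,}_1$ for the operator,
Hilbert-Schmidt and trace norms. Put
$$\frac1{R(M)}=\inf_G\,\max\norm{d_MG}
\qquad\text{and}\qquad
e(M)=\inf_G\,\max\abs{d_MG}^2\;.$$
Thus the {\em stable hyperspherical radius\/}~$R(M)$ is the supremum of the
hyperspherical radii of all Riemannian products~$M\times T$.
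It is positive and at most~$\operatorname{diam}(M)/\pi$.

\begin{thm}\label{thm1}
For every closed connected oriented Riemannian manifold~$M$,
$$\sup_f\,\frac{\lambda_1(D_N^2)}{\max\abs{df}_1^2}=\frac1{4R(M)^2}\;,$$
where the supremum is taken over all admissible maps~$f\colon N\to M$.
\end{thm}

If the maps are normalised by their Lipschitz constants,
then the answer is determined up to a factor that depends only on the dimension.

\begin{thm}\label{thm2}
Let~$\Lambda(M)$ be the supremum of~$\lambda_1(D_N^2)$ over all admissible
$1$-Lipschitz maps $N\to M$. Then
$$\frac1{4R(M)^2}\le\frac{e(M)}4\le\Lambda(M)
\le\frac{n\,e(M)}4\le\frac{n^2}{4R(M)^2}\;.$$
In each dimension, all four bounds for~$\Lambda(M)$ have optimal constants.
\end{thm}

The upper bounds follow from the argument of Vafa and Witten on~$N\times T$.
The new part is the lower bounds, for which we have to construct manifolds with a
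prescribed spectral gap from the mere absence of maps to spheres.
We first show by the Hahn-Banach theorem and Alexander duality that,
in the absence of such maps, a multiple of~$[M]$ bounds in a space of
Schr\"odinger operators with a large fundamental gap.
This null-bordism gives a family of invertible Dirac operators.
Closing it up produces a Dirac operator with a potential on a manifold
of nonzero $\hat A$-degree. Finally, we trade the potential for a
$C^0$-small change of the metric. None of these steps loses a constant factor.

Several ideas come from earlier work. Averaging against a measure with a
spectral gap as an obstruction to maps into spheres goes back to
Hersch~\cite{Hersch}; expanders have recently been used in this way
in~\cite{CCW} and~\cite{BGL}. The convex duality between Hilbert space valued
maps and Poincar\'e inequalities is familiar from~\cite{LLR}.
We also use Witten's deformation~\cite{Witten} and a domain wall as
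in~\cite{Kaplan}. The second order effect of a helical metric perturbation was
computed for the flat $3$-torus in~\cite{DLV}.
Stabilisation by large factors is a theme of~\cite{Gromov4}.
For estimates of the filling radius by the Dirac method under bounds on the
asymptotic dimension, see~\cite{WXYZ}.

\begin{rem}\label{rem1}
The lower bounds are approached by manifolds~$N$ whose dimension depends only
on~$n$, and for which~$f_*(\hat A(TN)\frown[N])$ is a nonzero multiple of~$[M]$.
These manifolds have dimension larger than~$n$. We do not prove that one can
take~$\dim N=n$ or~$N=M$.
\end{rem}

\begin{rem}\label{rem2}
The Vafa-Witten method works with arbitrary vector bundles, and is related to
Gromov's $K$-length~\cite{Gromov}. Corollary~\ref{KCor} shows that
bundles detecting~$[M]$ never have a smaller Lipschitz constant than those
coming from stable sphere maps.
\end{rem}

\begin{rem}\label{rem3}
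The factor~$T$ cannot be omitted. In Section~\ref{CounterSect} we give surfaces
for which~$\Lambda(M)$ stays bounded while~$\Rad(M)$ tends to zero.
\end{rem}

\section{The Upper Bound}\label{UpperSect}

Let~$p$ be a smooth function on an even-dimensional closed spin manifold with
values in the orthogonal projections of~$\C^l$. Put~$D_0=D\otimes\id_{\C^l}$
and~$D_1=pD_0p+(1-p)D_0(1-p)$. Then~$D_0-D_1=(1-2p)[D_0,p]$.
If the Dirac operator twisted by the image or the kernel of~$p$ has nonzero
index, then~$D_1$ has a kernel, and hence
\begin{equation}\label{VWEst}
\lambda_1(D^2)\le\max\norm{[D_0,p]}^2
=\max\Bigl\|\sum_ic(e_i)\otimes\partial_{e_i}p\Bigr\|^2\;.
\end{equation}

We also need the {\em join\/} of stable sphere
maps~$G_i\colon M_i\times T_i\to S^{d_i}$ with~$d_1$, $d_2\ge1$. This is the map
$$(\cos\alpha\;G_1,\ \sin\alpha\;G_2)\colon
(M_1\times M_2)\times(T_1\times T_2\times S^1)\longrightarrow S^{d_1+d_2+1}\;,$$
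where~$G_1$ is replaced by a constant if~$\cos\alpha<0$, and~$G_2$
if~$\sin\alpha<0$. It is smooth if we let~$\alpha$ pause at the multiples
of~$\pi/2$. Its degree is~$\pm\deg G_1\deg G_2$.

\begin{Proposition}\label{UpperProp}
If~$f\colon N\to M$ is admissible and~$G$ is a stable sphere map, then
$$\lambda_1(D_N^2)\le\tfrac14\max\abs{d_MG\circ df}_1^2\;.$$
\end{Proposition}

\begin{proof}
If necessary, we join~$G$ with the identity of~$T_2=S^2$, where~$M_2$ is a
point, so that the target is~$S^{2m}$. The map~$\Psi=G\circ(f\times\id_T)$ has
$\hat A$-degree~$\pm\deg G\deg_{\hat A}f\ne0$. Let~$\gamma$ be a
Hermitian Clifford representation of~$\R^{2m+1}$ on~$\C^{2^m}$,
and put~$p=\frac12(1+\gamma(\Psi))$. As in~\cite{Goette}, the indices belonging
to~$p$ and~$1-p$ are~$2^{m-1}\hat A(N\times T)\pm\deg_{\hat A}\Psi$,
so one of them is nonzero. We evaluate~\eqref{VWEst} in a frame adapted to
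the singular values of~$d\Psi$ as in~\cite{Baer}, and get
$$\lambda_1(D_N^2)\le\lambda_1(D_{N\times T}^2)\le\tfrac14\max\abs{d\Psi}_1^2\;.$$
Now scale up the metric of~$T$.
\end{proof}

We have~$\abs{d_MG\circ df}_1\le\norm{d_MG}\abs{df}_1$. If~$f$ is $1$-Lipschitz,
we also have~$\abs{d_MG\circ df}_1\le\sqrt n\abs{d_MG}$.
Since~$R(M)^{-2}\le e(M)\le nR(M)^{-2}$, it remains to prove the
inequality~``$\ge$'' in Theorem~\ref{thm1}, the inequality~$\Lambda(M)\ge e(M)/4$,
and the optimality of the constants.

\section{Sphere Maps or Spectral Gaps}\label{DualSect}

In Sections~\ref{DualSect}--\ref{GlueSect}, the metric of~$M$ plays no role.
Instead, we assume that~$M$ is a submanifold of a closed connected Riemannian
spin manifold~$X$. We also assume that a neighbourhood~$U$ of~$M$ in~$X$ is an open
subset of~$\R^K$ with the Euclidean metric and spin structure.
Let~$e(X,M)$ be the infimum of~$\max\abs{d_XG}^2$ over all smooth
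maps~$G\colon X\times T\to S^{n+\dim T}$ that have nonzero degree on~$M\times T$.
We fix
$$0<\sigma<\sqrt{e(X,M)}\;.$$

For~$V\in C^\infty(X)$, let~$\lambda_1(V)<\lambda_2(V)\le\cdots$ be the
eigenvalues of~$\Delta+V$, where~$\Delta\ge0$. Let~$u_V$ be the positive
normalised ground state. Choose a smooth function~$\beta\ge0$ supported in the
unit ball of~$\R^K$ such that~$\Delta+1-\beta$ has exactly one negative
eigenvalue and no kernel. For example, we can increase a multiple of a bump
function until the lowest eigenvalue, which is simple, has just crossed zero.
For~$x\in M$ and large~$t$, we define a {\em well\/} at~$x$ by
$$V_{x,t}(y)=t^2\bigl(1-\beta(t(y-x))\bigr)\;,$$
extended by~$t^2$ to all of~$X$.

\begin{Lemma}\label{WellLemma}
There exists~$c>0$ such that~$\lambda_1(V_{x,t})\le-ct^2$
and~$\lambda_2(V_{x,t})\ge ct^2$ for all~$x\in M$ and all large~$t$.
As~$t\to\infty$, the density~$u_{V_{x,t}}^2$ concentrates at~$x$, uniformly in~$x$.
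\end{Lemma}

\begin{proof}
The first inequality follows by rescaling a compactly supported test function.
Let~$\mathcal Q$ be the quadratic form of~$\Delta+V_{x,t}$.
Choose~$\chi_1^2+\chi_2^2=1$, with~$\chi_1$ supported in a Euclidean ball of
fixed radius about~$x$ and equal to~$1$ near~$x$. Then
$$\mathcal Q(u)\ge\mathcal Q(\chi_1u)+\mathcal Q(\chi_2u)-C\norm u^2\;.$$
We have~$\mathcal Q(\chi_2u)\ge t^2\norm{\chi_2u}^2$.
If~$c$ is small and~$\chi_1u$ is orthogonal to the Euclidean ground state,
then also~$\mathcal Q(\chi_1u)\ge2ct^2\norm{\chi_1u}^2$.
This gives the second inequality.
Finally, if~$u$ is the ground state and~$\chi$ vanishes near~$x$, then
$t^2\norm{\chi u}^2\le\mathcal Q(\chi u)
=\lambda_1\norm{\chi u}^2+\norm{u\,d\chi}^2\le\max\abs{d\chi}^2$.
\end{proof}

\begin{Proposition}\label{DualProp}
For every sufficiently large~$t$, there exist a compact stably framed
manifold~$W$ with $n$-dimensional boundary~$P$, a smooth
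map~$\phi\colon P\to M$ of nonzero degree, and a smooth family of
functions~$V_w\in C^\infty(X)$, $w\in W$, such that
$$\lambda_2(V_w)-\lambda_1(V_w)>\sigma^2\quad\text{for }w\in W\;,
\qquad V_w=V_{\phi(w),t}\quad\text{for }w\in P\;.$$
\end{Proposition}

\begin{proof}
Fix~$\sigma<\sigma_1<\sigma_2<\sqrt{e(X,M)}$. We write~$V_x=V_{x,t}$
and~$u_x=u_{V_x}$. Let~$t$ be so large that for all~$x\in M$,
\begin{equation}\label{WellEst}
\lambda_1(V_x)<-\sigma^2\;,\qquad\lambda_2(V_x)>0\;,\qquad
\sigma_2\int_X\dist(x,\cdot)\,u_x^2\le\tfrac12\;.
\end{equation}

{\em Step 1. Certificates.\/}
Let~$\mu$ be a smooth function on~$X$ with~$\int\mu=1$; it may change sign.
A {\em certificate\/} for~$\mu$ is a pair of smooth functions~$\rho>0$ and~$\nu$
such that~$\int\nu>\sigma^2\int\rho$ and
\begin{equation}\label{Cert}
\int\bigl(\rho\abs{du}^2-\nu u^2\bigr)>0
\qquad\text{for all }0\ne u\in H^1(X)\text{ with }\int u\mu=0\;.
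\end{equation}
The certificates for~$\mu$ form a convex set.
The form in~\eqref{Cert} is coercive up to a compact term. Hence~\eqref{Cert}
says that it becomes coercive after adding a large multiple of~$(\int u\mu)^2$.
So a certificate for~$\mu$ remains one if~$\mu$ is changed slightly in~$L^2$.

The substitution~$v=\rho^{1/2}u$ turns the form in~\eqref{Cert} into that
of~$\Delta+V$, where
\begin{equation}\label{CertV}
V=-\rho^{-1/2}\Delta\rho^{1/2}-\nu/\rho\;.
\end{equation}
We have~$\lambda_2(V)>0$ by the min-max principle, and the test function~$u=1$
gives~$\lambda_1(V)<-\sigma^2$. By~\eqref{WellEst}, the
pair~$(u_x^2,-\lambda_1(V_x)u_x^2)$ is a certificate for~$\mu=u_x^2$,
and~\eqref{CertV} recovers~$V_x$ from it.

{\em Step 2. Hahn-Banach.\/}
Let~$E_\tau=e^{-\tau\Delta}$ with~$\tau>0$. We claim that if~$\mu$ has no
certificate, then there is a smooth map~$\Phi$ from~$X$ to some Euclidean space with
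\begin{equation}\label{PhiProp}
\int\Phi\mu=0\;,\qquad E_\tau\abs\Phi^2>1\;,\qquad E_\tau\abs{d\Phi}^2<\sigma_1^2\;.
\end{equation}
The pairs~$(E_\tau\abs\Phi^2,E_\tau\abs{d\Phi}^2)$ with~$\int\Phi\mu=0$ form a
convex cone in~$C(X)\oplus C(X)$, because we can take direct sums of maps.
Suppose that this cone misses the open convex
set~$\{\,(v_1,v_2)\mid v_1>1,\ v_2<\sigma_1^2\,\}$. Then there are
signed measures~$\nu_0$, $\rho_0$ such that~$\int v_1\,d\nu_0-\int v_2\,d\rho_0$
is positive on the open set and nonpositive on the cone.
It follows that~$\nu_0$, $\rho_0\ge0$,
that~$\nu_0(X)\ge\sigma_1^2\rho_0(X)$, and that~$\nu_0\ne0$.
The smooth functions~$\nu_1=E_\tau\nu_0>0$ and~$\rho=E_\tau\rho_0$
satisfy~$\int\nu_1u^2\le\int\rho\abs{du}^2$ whenever~$\int u\mu=0$.
In particular~$\rho_0\ne0$, so~$\rho>0$.
Then~$(\rho,s\nu_1)$ is a certificate for~$\sigma^2/\sigma_1^2<s<1$.
This proves the claim.

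{\em Step 3. Reduction to finite dimensions.\/}
Let~$\A$ be the $l$-dimensional affine space of functions of integral~$1$
in the span of the first~$l+1$ eigenfunctions of~$\Delta$.
Let~$\eta(x)\in\A$ be the projection of the heat kernel of~$E_\tau$
at~$x\in X$ to this span. In this step, $o(1)$ denotes terms that are small if
first~$\tau$ is chosen small and then~$l$ large,
uniformly in~$\mu$, in~$\Phi$, and in the dimension of its target.

If the Ricci curvature of~$X$ is at least~$-\kappa\le0$, then by~\cite{BGLe},
\begin{equation}\label{BE}
\abs{dE_\tau u}^2\le e^{2\kappa\tau}E_\tau\abs{du}^2
\qquad\text{and}\qquad
E_\tau(u^2)-(E_\tau u)^2\le2\tau e^{2\kappa\tau}E_\tau\abs{du}^2\;.
\end{equation}
Let~$\Phi$ satisfy~\eqref{PhiProp}, and put~$\tilde\Phi=E_\tau\Phi$.
Summing~\eqref{BE} over the components of~$\Phi$, we get
$$\bigl|d\tilde\Phi\bigr|\le\sigma_1+o(1)\qquad\text{and}\qquad
\bigl|\tilde\Phi\bigr|\ge1-o(1)\;.$$
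Integration of~\eqref{PhiProp}
gives~$\norm{d\Phi}_{L^2}^2\le\sigma_1^2\operatorname{vol}X$.
Hence~$\|\Phi-\tilde\Phi\|_{L^2}=o(1)$, and~$\Phi$ is bounded in~$L^2$ modulo
constants. Therefore the map~$x\mapsto\int\Phi\,\eta(x)$ is $o(1)$-close
to~$\tilde\Phi$ in~$C^1(X)$. By~\eqref{WellEst}, we also have
$$\Bigl|\int\Phi\,u_x^2-\tilde\Phi(x)\Bigr|\le\tfrac12+o(1)
\qquad\text{for }x\in M\;.$$
Thus we can fix~$\tau$ and~$l>n+1$ such that the following statements hold.
\begin{enumerate}
\item[(a)] For~$x\in M$, every~$\mu$ on the segment from~$\eta(x)$ to~$u_x^2$
has a certificate.
\item[(b)] If~$\mu\in\A$ has no certificate, then there is a positive definite
quadratic form~$q$ on the vector space underlying~$\A$ with
\begin{equation}\label{qProp}
q(\eta(x)-\mu)>1\qquad\text{and}\qquad\tr(\eta^*q)_x<\sigma_2^2
\qquad\text{for all }x\in X\;.
\end{equation}
\end{enumerate}
Indeed, a map~$\Phi$ as in~\eqref{PhiProp} for~$\mu$ as in~(a) would
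satisfy~$|\int\Phi\mu|\ge\frac12-o(1)$, which is absurd.
For~(b), take~$q(\xi)=\abs{\int\Phi\xi}^2$, multiply it by a constant slightly
larger than~$1$, and add a small positive definite form.

{\em Step 4. Alexander duality.\/}
Let~$O\subset\A$ be the open set of all~$\mu$ for which some positive
definite~$q$ satisfies~\eqref{qProp}. For each~$\mu$, these forms make up a convex set.
A small multiple of a fixed form works for all~$\mu$ outside a large ball,
so~$\A\setminus O$ is compact. It contains~$\eta(X)$, and by~(b) all its points
have certificates. Hence it has a compact smooth neighbourhood~$Q\subset\A$ all
of whose points have certificates.

We claim that~$\eta_*[M]=0$ in~$H_n(Q;\Q)$. Otherwise, by Alexander duality,
this class has nonzero linking number with a rational $(l-n-1)$-cycle
in~$\A\setminus Q\subset O$. By Serre's theorem, stably framed bordism and
homology agree rationally. So we may take this cycle to be a smooth
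map~$y\mapsto\mu_y$ from a closed connected stably framed manifold~$T$ to~$O$.
A partition of unity gives a smooth family of forms~$q_y$
satisfying~\eqref{qProp} for~$\mu_y$. We regard them as positive matrices and put
$$G(x,y)=\frac{q_y^{1/2}(\eta(x)-\mu_y)}{\bigl|q_y^{1/2}(\eta(x)-\mu_y)\bigr|}
\in S^{l-1}\qquad\text{for }(x,y)\in X\times T\;.$$
Deforming~$q_y$ to the identity, we see that the degree of~$G$ on~$M\times T$ is
the linking number, up to sign. On the other hand, \eqref{qProp}
implies~$\abs{d_XG}^2<\sigma_2^2<e(X,M)$. This contradiction proves the claim.

By Serre's theorem again, there is a map~$\phi\colon P\to M$ of nonzero degree
such that~$\eta\circ\phi$ extends to a map~$W\to Q$, where~$W$ is stably framed
and~$\partial W=P$. On an added collar, we move from~$\eta(\phi(x))$
to~$u_{\phi(x)}^2$ along the segments in~(a). This gives a continuous
family~$\mu_w$ of functions that have certificates.
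By Step~1 and a partition of unity on~$W$, there is a smooth family of
certificates that agrees on~$P$ with the given ones
for~$u_{\phi(x)}^2$. We define~$V_w$ by~\eqref{CertV}.
\end{proof}

\section{A Family of Invertible Operators}\label{FamSect}

Put~$\lambda=\sigma/2$. We consider triples~$\theta=(h,a,m)$
with~$h$, $a\in C^\infty(X)$ and a constant~$m\ge\lambda$.
Let~$d_h=d+dh\wedge{}$, let~$\gamma=(-1)^{\deg}$, and let~$\pi_0$ be the
projection onto $0$-forms. On real differential forms, we define
$$\mathcal D(\theta)=d_h+d_h^*+m\gamma+(a-m)\pi_0\;.$$
We call~$\theta$ {\em gapped\/} if~$\mathcal D(\theta)$ has no eigenvalue
in~$(-\lambda,\lambda)$.

\begin{Lemma}\label{SchurLemma}
For~$\abs\omega<m$, the kernel of~$\mathcal D(\theta)-\omega$ is isomorphic to
the kernel of the scalar operator
$$\mathcal L_\omega=d_h^*d_h+(m+\omega)(a-\omega)\;.$$
\end{Lemma}

\begin{proof}
Since~$d_h^2=0$, the closure of~$\Omega^0\oplus d_h\Omega^0$ is invariant.
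On its orthogonal complement, $\mathcal D(\theta)$ agrees
with~$d_h+d_h^*+m\gamma$, whose square is at least~$m^2$.
So an eigenform is a pair~$(u,\alpha)\in\Omega^0\oplus\Omega^1$
with~$d_hu=(m+\omega)\alpha$ and~$(a-\omega)u+d_h^*\alpha=0$.
Now eliminate~$\alpha$.
\end{proof}

\begin{Proposition}\label{FamProp}
Let~$b=1+\max\beta$. There exist~$W$, $P$, $\phi$ as in
Proposition~\ref{DualProp} and a constant~$C$ with the following property.
For all large~$t$, there is a smooth family of gapped triples~$\theta_w$,
$w\in W$, such that~$\norm{\mathcal D(\theta_w)-d-d^*}\le C+bt$,
and~$\theta_w=(0,V_{\phi(x),t}/t,t)$ for all~$w=(x,s)$ in a collar of~$P$.
\end{Proposition}

\begin{proof}
If~$h=-\log u_V$, then~$d_h^*d_h=\Delta+V-\lambda_1(V)$. By
Lemma~\ref{SchurLemma}, the triple~$(h,a,m)$ with constant~$a\le-\lambda$ is then
gapped provided that
\begin{equation}\label{GapCond}
(m+\lambda)(\abs a+\lambda)\le\lambda_2(V)-\lambda_1(V)\;.
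\end{equation}
We apply Proposition~\ref{DualProp} with a large~$t=t_0$.
Since~$4\lambda^2=\sigma^2$, the triples~$(-\log u_{V_w},-\lambda,\lambda)$ are
gapped. We continue this family over a collar in three stages.
Write~$V=V_{x,t}$, $\lambda_j=\lambda_j(V)$ and~$h=-\log u_V$, with~$t=t_0$
in the first two stages.

First, we move~$(a,m)$ linearly from~$(-\lambda,\lambda)$ to~$(\lambda_1/t,t)$.
The left hand side of~\eqref{GapCond} stays below~$\abs{\lambda_1}+O(t)$,
so the triples stay gapped by Lemma~\ref{WellLemma}.

Second, we let~$s$ run from~$1$ to~$0$ in the triple~$(sh,a_s,t)$, where
$$d_{sh}^*d_{sh}=\Delta+V_s\;,\qquad
V_s=s(V-\lambda_1)-s(1-s)\abs{dh}^2\;,\qquad a_s=(V-V_s)/t\;.$$
Thus~$a_1=\lambda_1/t$ and~$a_0=V/t$. Because~$V-\lambda_1=O(t^2)$,
the Harnack inequality and the interior gradient estimate on balls of
radius~$1/t$ give~$\abs{dh}=O(t)$. Hence~$a_s=O(t)$.
For~$\abs\omega<\lambda$, the operator
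$$\mathcal L_\omega=\Delta+V+\omega(a_s-t)-\omega^2=\Delta+V+O(t)$$
is therefore invertible by Lemma~\ref{WellLemma}.

Third, we increase the parameter in~$(0,V_{x,t}/t,t)$ from~$t_0$ to its final
value. These triples are gapped by the same estimate with~$s=0$.
Only this stage depends on the final value of~$t$, and here the terms of order
zero have norm at most~$bt$.
\end{proof}

\section{Closing the Family}\label{GlueSect}

A {\em potential\/} on a Riemannian spin manifold is a sum~$A$ of real
differential forms of degrees congruent to~$3$ mod~$4$, acting by Clifford
multiplication. These are the odd symmetric elements of the Clifford algebra.
By the classification of real Clifford algebras~\cite{LM}, every symmetric
endomorphism of the real spinor bundle is a potential in dimensions~$8j-1$,
and every odd symmetric endomorphism is a potential in dimensions~$8j$.
For~$H=D+A$, we put~$\gap H=\inf\norm{H\psi}_{L^2}/\norm\psi_{L^2}$.
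If~$\sum\chi_i^2=1$, then
\begin{equation}\label{IMS}
\norm{H\psi}_{L^2}^2=\sum_i\norm{H\chi_i\psi}_{L^2}^2
-\int\sum_i\abs{d\chi_i}^2\abs\psi^2\;.
\end{equation}

We will use the relative index theorem~\cite{GL}, \cite{Bunke} in the following
form. Let~$D+A$ be invertible outside a compact subset of a complete
even-dimensional spin manifold. Then its index is not affected by compactly
supported changes of the metric and the potential, and a connected sum with a
closed spin manifold~$F$ adds~$\hat A(F)$ to it.

\begin{Proposition}\label{GlueProp}
For each~$\eps>0$, there exist a closed Riemannian spin manifold~$N$ with a
potential~$A$ and a smooth $(1+\eps)$-Lipschitz map~$f_X\colon N\to X$ such that
$$\gap(D_N+A)\ge\lambda-\eps\qquad\text{and}\qquad
f_{X*}\bigl(\hat A(TN)\frown[N]\bigr)=r\,[M]\in H_*(X;\Q)
\quad\text{with }r\ne0\;.$$
\end{Proposition}

\begin{proof}
{\em Step 1. From forms to spinors.\/}
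We will shrink~$U$ when necessary. Choose a large~$k$
with~$K+k\equiv7$ mod~$8$, and an isometric bundle
embedding~$v\mapsto v'$ of~$TX$ into~$X\times\R^{k-2}$ that is standard
over~$U$. Let~$\T_t$ be the flat torus~$\R^k/\frac{2\pi}{(b+2)t}\Z^k$ with
the spin structure that has parallel spinors, and put~$Y=X\times\T_t$.
The real spinor bundle of~$Y$ is pulled back from a bundle~$\Sigma\to X$.

Let~$\xi_1$, $\xi_2$ be the last two standard vectors of~$\R^k$.
The endomorphisms~$\hat c(v)=c(v')c(\xi_1)c(\xi_2)$ of~$\Sigma$ are symmetric,
satisfy~$\hat c(v)^2=\abs v^2$, and anticommute with all~$c(w)$ for~$w\in TX$.
So~$c$ and~$\hat c$ make~$\Sigma$ a module over~$\End(\Lambda^*T^*X)$.
Hence~$\Sigma=\Lambda^*T^*X\otimes\mathcal E$ for a Euclidean vector
bundle~$\mathcal E$, which is trivialised over~$U$.
For large~$k$, its rank exceeds~$K$. We can therefore
split~$\mathcal E=\R\oplus\mathcal E'$ and choose a metric connection
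on~$\mathcal E'$, both compatible with the trivialisation over~$U$.

For a triple~$\theta=(h,a,m)$, consider the operator
\begin{equation}\label{InvPart}
\mathcal D(\theta)\oplus\bigl(d^{\mathcal E'}+d^{\mathcal E'*}+m\gamma\bigr)
\end{equation}
on~$\Sigma$. The square of the second summand is at least~$m^2$.
The operator~\eqref{InvPart} has the same symbol as the restriction of~$D_Y$ to
$\T_t$-invariant spinors. So it is the restriction of~$D_Y+A(\theta)$ for a
$\T_t$-invariant potential~$A(\theta)$. Over~$U$, this potential is given by the
same formula as on~$\R^K\times\T_t$.

For large~$t$, all triples used below satisfy~$\norm{A(\theta)}\le(b+1)t$.
On the orthogonal complement of the invariant spinors, we
have~$\abs{D_Y}\ge(b+2)t$, and hence~$\abs{D_Y+A(\theta)}\ge t$.
In particular, $\gap(D_Y+A(\theta))\ge\lambda$ for gapped~$\theta$,
and~$\gap(D_Y+A(0,t,t))\ge t$.

{\em Step 2. The wall.\/}
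Let~$\chi$ be a smooth function with~$\chi=1$ on~$(-\infty,-1]$,
with~$\chi=0$ on~$[1,\infty)$, and with~$\chi'<0$ in between. The triples
$$\theta_{x,t}(s)=\bigl(0,\ t-t\,\chi(ts)\,\beta(t(\,\cdot\,-x)),\ t\bigr)$$
lead from~$(0,V_{x,t}/t,t)$ to~$(0,t,t)$. They define an
operator~$H_{x,t}=D+A(\theta_{x,t}(s))$ on~$\R\times Y$, with chiral
part~$\partial_s+D_Y+A(\theta_{x,t}(s))$.
By Lemmas~\ref{WellLemma} and~\ref{SchurLemma}, the
operator~$D_Y+A(\theta_{x,t}(s))$ has a kernel for exactly one~$s$.
This kernel is one-dimensional and comes from a positive ground state,
so~$\partial_sA$ is positive on it. Since index equals spectral
flow~\cite{RS}, the index of~$H_{x,t}$ is~$\pm1$.

Let~$H_0$ be the analogous operator
on~$\mathcal F_0=\R\times\R^K\times\T_1$, with~$x=0$ and~$t=1$.
Outside a compact set, it agrees locally with one of the two
$s$-invariant operators belonging to~$(0,1-\beta,1)$ and~$(0,1,1)$.
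The second of these has gap at least~$1$. The first is invertible as well,
because on~$\R^K$, the operator~$\mathcal D(0,1-\beta,1)$ is a relatively compact
perturbation of~$\mathcal D(0,1,1)$, and has no kernel by
Lemma~\ref{SchurLemma} and the choice of~$\beta$.
By~\eqref{IMS} with slowly varying functions~$\chi_i$, the operator~$H_0$ is
invertible outside a compact set.

In dimension~$K+k+1\equiv0$ mod~$8$, every integer is the $\hat A$-genus of a
closed connected spin manifold. Choose such a manifold~$F$ for which~$\hat A(F)$
is minus the index of~$H_0$, and put~$\mathcal F=\mathcal F_0\mathbin{\#}F$.
We extend the metric and the potential from the complement of a compact set
to~$\mathcal F$, making the metric so large that a smooth collapsing
map~$\mathcal F\to\mathcal F_0$ is $1$-Lipschitz. The resulting operator has
index zero.

Suppose that this operator has a kernel. Then it has nonzero real kernel
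elements~$\psi^\pm$ of both chiralities. By unique continuation~\cite{BaerNodal},
there is a point where neither vanishes. So there is a compactly supported
potential~$A'$ with~$\int\<A'\psi^+,\psi^-\>\ne0$. Adding a small multiple
of~$A'$ decreases the dimension of the kernel. After finitely many steps,
we obtain an invertible operator~$\tilde H_0$ on~$\mathcal F$.

{\em Step 3. Transplanting the model.\/}
We rescale~$\mathcal F$ by~$1/t$ and insert its nonstandard compact part
into~$\R\times Y$ at~$\{(0,x)\}\times\T_t$. This gives a
manifold~$\mathcal F_{x,t}\cong(\R\times Y)\mathbin{\#}F$ with an
operator~$\tilde H_{x,t}$. We apply~\eqref{IMS} with the functions~$\chi_1$,
$\chi_2$ from the proof of Lemma~\ref{WellLemma}. On the support of~$\chi_1$,
the operator is a rescaled copy of~$\tilde H_0$. On the support of~$\chi_2$,
it is~$D+A(0,t,t)$. Hence
$$(\gap\tilde H_{x,t})^2\ge t^2\min\bigl\{1,(\gap\tilde H_0)^2\bigr\}-C\;.$$
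We now fix~$t$ so large that~$\gap\tilde H_{x,t}\ge\lambda$ for all~$x\in M$,
and that the inserted part lies in~$\abs s<1$.
The index of~$\tilde H_{x,t}$ is then zero. It also equals~$\pm1+\hat A(F)$,
so~$\hat A(F)=\mp1$.

{\em Step 4. The manifold~$N$.\/}
Let~$g_W$ be a metric on~$W$ that is a product near~$P$. For large~$L$, let
$$Z=W\cup\bigl(P\times[-L,L]\bigr)\cup\overline W$$
be the double of~$W$, with the metric~$L^2g_W$ on both copies of~$W$
and~$L^2g_P+ds^2$ on the neck. We use the triples of
Proposition~\ref{FamProp} on~$W$, the triples~$\theta_{\phi(x),t}(s)$ on the neck,
and~$(0,t,t)$ on~$\overline W$. They define a potential on~$Z\times Y$.

Since~$\phi(P)\subset U\subset\R^K$, we can perform the insertion of Step~3
at~$\phi(x)$ simultaneously for all~$x\in P$, using Euclidean coordinates.
The result is a closed spin manifold~$N$ with a potential~$A$ and a collapsing
map~$N\to Z\times Y$. It is the fibrewise connected sum of~$Z\times Y$
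and~$P\times F$ along~$P$. Over the neck, $N$ is a bundle over~$P$ whose fibres
are the parts~$\abs s\le L$ of the manifolds~$\mathcal F_{\phi(x),t}$.
We choose a horizontal distribution that is independent of~$L$ and is the
product distribution for~$\abs s\ge1$, and use the submersion metric
over~$L^2g_P$. Elsewhere we keep the product metric.

Let~$f_X$ be the collapsing map followed by the projection to~$X$.
Its derivative has norm at most~$1$ along the fibres and is~$O(1/L)$ in
horizontal directions. So~$f_X$ is $(1+\eps)$-Lipschitz for large~$L$.
Over~$X$, the manifold~$N$ is bordant to the disjoint union of~$Z\times Y$
and~$P\times F$. The first does not contribute
to~$f_{X*}(\hat A(TN)\frown[N])$, because it has a circle factor on which the
map is constant. The second contributes~$\hat A(F)\deg\phi\,[M]$,
because~$P$ is stably parallelisable.

It remains to estimate the gap. Fix a radius~$\varrho$, and let~$L\to\infty$.
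Over any sequence of balls of radius~$\varrho$ in~$Z$, the metric and the
potential subconverge smoothly to those on a part of one of two products.
The first is~$\R^{n+1}\times Y$ with the potential~$A(\theta)$ of a gapped triple.
The second is~$\R^n\times\mathcal F_{x,t}$ with the potential
of~$\tilde H_{x,t}$. In both cases, the potential is odd in the Clifford algebra
of the second factor. So the square of the limit operator is the Euclidean
Laplacian plus the square of the operator on the second factor, and is at
least~$\lambda^2$. By the elliptic estimate, it follows that
$$\norm{(D_N+A)\psi}_{L^2}\ge(\lambda-o(1))\norm\psi_{L^2}\;,$$
uniformly for all~$\psi$ supported over a ball of radius~$\varrho$.
Now apply~\eqref{IMS} with functions~$\chi_i$ pulled back from~$Z$ that are
supported in such balls and satisfy~$\sum\abs{d\chi_i}^2\le C/\varrho^2$.
We get~$\liminf_{L\to\infty}\gap(D_N+A)^2\ge\lambda^2-C/\varrho^2$,
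where~$\varrho$ is arbitrary.
\end{proof}

\section{From Potentials to Metrics}\label{MetricSect}

\begin{Proposition}\label{MetricProp}
Let~$(N,g)$ be a closed Riemannian spin manifold with a potential~$A$,
and let~$\eps>0$. Then there is a metric~$\bar g$
with~$(1-\eps)g\le\bar g\le(1+\eps)g$ and
$$\gap D_{\bar g}\ge\gap(D_g+A)-\eps\;.$$
\end{Proposition}

\begin{proof}
We may assume that~$D_g+A$ is invertible. If~$H$ is an invertible Dirac operator
with potential, then~$\norm\psi_{H^1}\le C\norm{H\psi}_{L^2}$.
Consequently, if bundle automorphisms~$J_\delta$ converge uniformly to the
identity as~$\delta\to0$, then
\begin{equation}\label{Semi}
\norm{H_\delta J_\delta-H}_{H^1\to L^2}\to0
\qquad\text{implies}\qquad
\liminf_{\delta\to0}\gap H_\delta\ge\gap H\;.
\end{equation}

Call an $r$-form {\em elementary\/} if it
equals~$\pm\zeta^2\,dx^0\wedge\dots\wedge dx^{r-1}$ for some local coordinates and
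a smooth function~$\zeta$ with compact support in the chart.
Every form is a finite sum of elementary ones, because a bounded smooth function
is a difference of two squares. Given a metric, we can write an elementary form
as~$\pm\zeta^2c_0\cdots c_{r-1}$ with a new function~$\zeta$.
Here~$c_i=c(e_i)$ for an orthonormal frame in which~$e_0$ is proportional to the
gradient of~$\vartheta=\pm x^0$. Both signs of~$\vartheta$ are at our disposal.

We remove the elementary summands~$A'$ of~$A$ one at a time, starting in the
highest degree. Write~$A=A''+A'$. We abbreviate~$\cos(\vartheta/\delta)$
and~$\sin(\vartheta/\delta)$ by~$\mathsf C$ and~$\mathsf S$.

Suppose first that~$A'$ has degree~$r\ge7$. Put~$\xi=c(d\vartheta)$,
$a_1=\zeta_1c_1c_2c_3$ and~$a_2=\zeta_1c_4\cdots c_{r-1}$, where~$\zeta_1$ is a
smooth function supported in the chart. These three elements anticommute,
and~$a_1^2=a_2^2=\zeta_1^2$. Define
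$$A_\delta=\delta^{-1/2}(a_1\mathsf C+a_2\mathsf S)
\qquad\text{and}\qquad
J_\delta=1-\delta^{1/2}\xi^{-1}(a_1\mathsf S-a_2\mathsf C)\;.$$
Then~$A_\delta$ is a potential of degrees~$3$ and~$r-4$.
In the norm of operators from~$H^1$ to~$L^2$, we
have~$DJ_\delta=D-A_\delta+O(\delta^{1/2})$. Moreover,
$$A_\delta(J_\delta-1)
=\xi^{-1}(a_1\mathsf C+a_2\mathsf S)(a_1\mathsf S-a_2\mathsf C)
=-\xi^{-1}a_1a_2=\pm\frac{\zeta_1^2}{\abs{d\vartheta}}\,c_0\cdots c_{r-1}\;.$$
For suitable choices of~$\zeta_1$ and the sign of~$\vartheta$, this equals~$A'$.
Thus~$(D+A''+A_\delta)J_\delta\to D+A$. By~\eqref{Semi}, we can replace~$A'$ by a
potential of lower degree, with an arbitrarily small loss in the gap.

Suppose now that~$A'$ has degree~$3$. Let~$B=\exp(\delta^{1/2}B_0)$, where
$$B_0=\zeta_1\begin{pmatrix}\mathsf C&\mathsf S\\\mathsf S&-\mathsf C\end{pmatrix}$$
on the span of~$e_1$, $e_2$, and~$B_0=0$ on its orthogonal complement.
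Let~$\bar g$ be the metric for which the vectors~$\bar e_i=Be_i$ are
orthonormal. It has the same volume form as~$g$, and converges uniformly to~$g$.
We identify the spinor bundles by means of~$B$ as in~\cite{BG}.
With~$C_{ijk}=\bar g([\bar e_i,\bar e_j],\bar e_k)$, the Koszul formula gives
$$D_{\bar g}=\sum_ic_i\Bigl(\bar e_i+\frac12\operatorname{div}\bar e_i\Bigr)
+\frac18\sum_{i,j,k\text{ distinct}}C_{ijk}\,c_ic_jc_k\;.$$
For~$i\ne0$ we have~$e_i\vartheta=0$, so~$e_iB=O(\delta^{1/2})$.
Hence all divergences converge uniformly to their values for~$g$.
So do all~$C_{ijk}$, except that for~$j$, $k\in\{1,2\}$, the
coefficient~$C_{0jk}=-C_{j0k}$ contains the additional
term~$g(B^{-1}(e_0B)e_j,e_k)$. If a prime denotes the derivative with respect
to~$\vartheta/\delta$, then
$$B^{-1}(e_0B)=(e_0\vartheta)\Bigl(\delta^{-1/2}B_0'-\frac12[B_0,B_0']\Bigr)
+O(\delta^{1/2})\;,\qquad
[B_0,B_0']=2\zeta_1^2\begin{pmatrix}0&1\\-1&0\end{pmatrix}\;.$$
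The symmetric matrix~$B_0'$ cancels in the sum over distinct indices. We obtain
$$D_{\bar g}\longrightarrow D_g+\tfrac12(e_0\vartheta)\,\zeta_1^2\,c_0c_1c_2$$
in the norm of operators from~$H^1$ to~$L^2$, and we can again arrange that the
last term is~$A'$. Clifford multiplication by the fixed form~$A''$ with respect
to~$\bar g$ converges uniformly to that with respect to~$g$.
By~\eqref{Semi} with~$J_\delta=1$, we can replace~$(g,A)$ by~$(\bar g,A'')$
with an arbitrarily small loss. After finitely many steps, no potential is left.
\end{proof}

\section{The Lower Bounds}\label{LowerSect}

We return to the Riemannian manifold~$M$. By Propositions~\ref{GlueProp}
and~\ref{MetricProp}, we have the following statement.
Let~$X\supset M$ be as in Section~\ref{DualSect}, let~$\pi\colon X\to M$ be a
smooth retraction, and let~$\sigma^2<e(X,M)$ and~$\eps>0$.
Then there is an admissible map
\begin{equation}\label{Summary}
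f=\pi\circ f_X\colon N\to M\qquad\text{with}\qquad
\norm{df_X}\le1+\eps\quad\text{and}\quad
\lambda_1(D_N^2)\ge\frac{\sigma^2}4-\eps\;.
\end{equation}
It has the properties listed in Remark~\ref{rem1} if~$K$ depends only on~$n$.
We now choose~$X$.

By Nash's theorem, $M$ embeds isometrically into~$\R^K$, with~$K>n$ depending only
on~$n$. Let~$X_0\subset\R^K\times\R$ be the boundary of a thin smooth tube
around~$M\times\{0\}$, shaped so that its top contains a flat
piece~$U\times\{\text{const}\}$, where~$U$ is a neighbourhood of~$M$.
This is a connected spin manifold, and it contains~$M$ as required.
Projection to~$\R^K$ followed by the nearest point projection is a
retraction~$\pi\colon X_0\to M$. It is $(1+\eps)$-Lipschitz if the tube is thin
enough. Restriction of maps shows that~$e(X_0,M)\ge e(M)$.
After rescaling~$N$, we conclude from~\eqref{Summary}
that~$\Lambda(M)\ge e(M)/4$. This proves the inequalities of Theorem~\ref{thm2}.

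For Theorem~\ref{thm1}, we need a retraction of trace norm at most~$1$.
We scale up~$X_0$ until~$\abs{d\pi}_1\le\frac13$, keeping the metric on the
target~$M$ fixed, and then add shortcuts on which~$d\pi$ has rank at most one.
Let~$\delta>0$, and choose finitely many points~$x_i\in M$ that are
$\delta$-dense in~$M$ for the distance of~$X_0$, and hence also for that of~$M$.
For each pair~$i<j$, pick two small balls in~$X_0\setminus M$ within
distance~$\delta$ of~$x_i$ and~$x_j$, all these balls being disjoint.
We make~$\pi$ constant near their centres by precomposing with a $2$-Lipschitz
map. We then join the two centres by a thin oriented handle of
length~$\dist_M(x_i,x_j)+3\delta$. On this handle, we let~$\pi$ run along a curve
in~$M$ with speed at most~$1$. The result is a spin manifold~$X$ that is still
Euclidean near~$M$, with
$$\abs{d\pi}_1\le1\qquad\text{and}\qquad
\dist_X(x,x')\le\dist_M(x,x')+C\delta\quad\text{for }x,x'\in M\;,$$
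where~$C$ is a universal constant.

Let~$\sigma<\sigma_1<1/R(M)$. We claim that~$e(X,M)\ge\sigma_1^2$ if~$\delta$ is
small. Otherwise, there is a map~$G$ on~$X\times T$
with~$\abs{d_XG}\le\sigma_1$ and with nonzero degree on~$M\times T$.
For~$y\in T$ and a unit vector~$v$, the function~$u=\<G(\cdot,y),v\>$ on~$M$
differs by at most~$C\sigma_1\delta$ from the $\sigma_1$-Lipschitz
function~$\min_{x'}\bigl(u(x')+\sigma_1\dist_M(\cdot,x')\bigr)$.
Let~$E_\tau$ now be the heat operator of~$M$. Using~\eqref{BE} on~$M$ and taking
the supremum over~$v$, we get
$$\norm{d_ME_\tau G}\le e^{\kappa\tau}\sigma_1+C_\tau\delta
\qquad\text{and}\qquad
\abs{E_\tau G-G}\le C'(\sqrt\tau+\delta)$$
on~$M\times T$, with constants independent of~$\delta$, $T$ and~$G$.
If first~$\tau$ and then~$\delta$ is small, then~$E_\tau G/\abs{E_\tau G}$ is a
stable sphere map whose differential along~$M$ has norm less than~$1/R(M)$.
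This is impossible, and the claim follows.

The map in~\eqref{Summary} now
satisfies~$\abs{df}_1\le\abs{d\pi}_1\norm{df_X}\le1+\eps$.
Letting~$\eps\to0$ and~$\sigma\to1/R(M)$, we obtain Theorem~\ref{thm1}.\qed

\section{Examples}\label{ExSect}

The first two examples show that the constants in Theorem~\ref{thm2} are optimal.

\begin{Example}\label{SphereEx}
The unit sphere has~$R(S^n)\ge1$ and~$\lambda_1(D^2)=n^2/4$, where we use the
bounding spin structure if~$n=1$. So both upper bounds in Theorem~\ref{thm2} are
attained, and~$R(S^n)=1$.

More generally, let~$M$ be a product of spheres of dimensions~$n_i$ and
radii~$\sqrt{n_i}$. The iterated join of the homotheties onto unit spheres
gives~$e(M)\le1$, while~$\lambda_1(D_M^2)=n/4$.
Hence~$\Lambda(M)=\lambda_1(D_M^2)$. In particular, even-dimensional spheres are
not the only targets whose own first eigenvalue is the optimal bound for
Lipschitz maps of nonzero $\hat A$-degree. This answers the question
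in~\cite{Goette}.
\end{Example}

\begin{Example}\label{CylEx}
Let~$n\ge2$, and let~$M$ be the product of the unit circle and an
$(n-1)$-sphere of radius~$r$. Absorbing the sphere into~$T$, we see
that~$R(M)\le R(S^1)=1$. Proposition~\ref{UpperProp}, applied to the join of
the two homotheties, gives~$\Lambda(M)\le\frac14(1+\frac{n-1}r)^2$.
So both lower bounds in Theorem~\ref{thm2} become sharp as~$r\to\infty$.
For~$n=1$, they are attained by Example~\ref{SphereEx}.
\end{Example}

Theorem~\ref{thm1} also produces maps to spheres from arbitrary vector bundles,
with no loss depending on the dimension.

\begin{Corollary}\label{KCor}
Let~$p$ be a smooth function on~$M$ with values in the orthogonal projections
of~$\C^l$. Suppose that~$\<\ch(p),[M]\>\ne0$,
and that~$\norm{\partial_vp}\le L\abs v$ for all~$v\in TM$.
Then~$R(M)\ge1/(2L)$.
\end{Corollary}

\begin{proof}
For maps~$f\colon N\to M$ as in Remark~\ref{rem1}, the Dirac operator twisted
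by the image of~$p\circ f$ has nonzero index.
Hence~$\lambda_1(D_N^2)\le L^2\max\abs{df}_1^2$ by~\eqref{VWEst}.
These maps approach the supremum in Theorem~\ref{thm1}.
\end{proof}

The constant is optimal, since the Bott projection on~$S^{2m}$ has~$L=\frac12$.

\section{A Two-Dimensional Counterexample}\label{CounterSect}

We finally justify Remark~\ref{rem3}; for related surfaces of high genus,
see~\cite{Guth}. Choose a finite $\delta$-dense subset of~$\C P^2$ whose
intersection with~$\C P^1$ is $\delta$-dense in~$\C P^1$.
Take~$\C P^1$, together with a tiny sphere for each point of this set that is not
on~$\C P^1$. Join any two points of the set at distance at most~$3\delta$ by a thin
tube of length~$4\delta$. This gives a closed connected oriented
surface~$M_\delta$ and a $2$-Lipschitz map~$\psi\colon M_\delta\to\C P^2$
with~$\psi_*[M_\delta]=[\C P^1]$. Moreover,
$$\dist(x,x')\le C\bigl(\dist(\psi(x),\psi(x'))+\delta\bigr)\;,$$
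with~$C$ independent of~$\delta$. We apply Corollary~\ref{KCor} to the pullback of
the tautological line bundle. It shows that~$R(M_\delta)$ is bounded away from
zero, so~$\Lambda(M_\delta)$ is bounded.

On the other hand, let~$G\colon M_\delta\to S^2$ be $L$-Lipschitz,
with~$L\delta$ small. We interpolate the values of~$G$ at the chosen points by a
partition of unity on~$\C P^2$, and normalise. This gives a
map~$\hat G\colon\C P^2\to S^2$ such that~$\hat G\circ\psi$ is homotopic to~$G$.
The pullback of a generator of~$H^2(S^2)$ by~$\hat G$ has square zero, and
therefore vanishes. So~$\deg G=0$, and we conclude
that~$\Rad(M_\delta)=O(\delta)$. Thus the lower bounds in both theorems fail
for~$\Rad$ in place of~$R$, and the upper bound in Theorem~\ref{thm2} can be
smaller than that of~\cite{Baer} by an arbitrarily large factor.

\end{document}
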